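\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\gsl{\mathfrak{sl}}
\def\ggl{\mathfrak{gl}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\phi{\varphi}
\newcommand{\no}[1]{\,{:}#1{:}\,}

\begin{document}
\pagestyle{plain}

\title{Exceptional parameters for orbifolds of $\cW_\infty$ and $Y$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Al-Ali and Linshaw showed that the $\Z_2$-orbifold of the universal two-parameter algebra $\cW(c,\lambda)$ is generated by its weight $4$ field for generic parameters. We determine exactly where this fails: on four explicit curves and at one isolated point. At each of these parameters we find the missing generators, all of which have weight at most $12$. It follows that, with three exceptions, the orbifold of a Gaiotto-Rap\v{c}\'ak $Y$-algebra is generated in weight $4$ away from at most ten explicit levels. For the principal $\cW$-algebras of type $A$ and their rational quotients, we give the exact list of levels.
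\end{abstract}

\keywords{Vertex algebra, universal $\cW_\infty$-algebra, $\cW$-algebra, orbifold}
\maketitle

\section{Introduction}
The universal $\cW_\infty$-algebra $\cW(c,\lambda)$ was constructed by Linshaw \cite{L}. It is freely generated over $\C[c,\lambda]$ by a Virasoro field $L$ and fields $W^i$ of weight $i\geq 3$. Among its one-parameter quotients are the $Y$-algebras of Gaiotto and Rap\v{c}\'ak \cite{GR} with one label equal to zero. After removing a Heisenberg factor, these are the cosets $\cC^\psi(n,m)$ of Creutzig and Linshaw \cite{CLII}. For $n\geq 1$, $\cC^\psi(n,m)$ is the commutant of the affine $\ggl_m$ subalgebra in the $\cW$-algebra of $\gsl_{n+m}$ of hook type $(n,1^m)$ and level $\psi-n-m$. For $n=0$, it is the commutant of the diagonal affine $\ggl_m$ in $V^{\psi-m}(\gsl_m)\otimes\cS(m)$, where $\cS(m)$ is the rank $m$ $\beta\gamma$-system. For example, $\cC^\psi(n,0)=\cW^{\psi-n}(\gsl_n)$, and $\cC^\psi(1,1)$ is the parafermion algebra of $\gsl_2$.

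\subsection{Orbifolds of $Y$-algebras}
The involution $\theta(W^i)=(-1)^iW^i$ acts on $\cW(c,\lambda)$ and on these quotients. The study of the orbifolds goes back to Blumenhagen et al.\ \cite{B-H}. The $\cW_3$-algebra was treated in \cite{ALI}, and parafermion algebras in \cite{KL,JW}. Recently, Riesen \cite{R} proved that strong finite generation of a simple vertex algebra passes to its finite orbifolds; this holds at every level, but does not identify the generators.

The closest earlier result is due to Al-Ali and Linshaw \cite[Thm.~5.4]{ALII}. They proved that $W^4$ generates $\cW(c,\lambda)^{\Z_2}$ over some localization of $\C[c,\lambda]$. Their argument passes through a free field limit, so the localization is unspecified and may invert infinitely many polynomials. They asked for the minimal localization. They expected that finitely many polynomials suffice, and that each $Y$-algebra has finitely many bad values of $\psi$.

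\subsection{Main result}
We find the exceptional set exactly. Define subsets of $\C^2$ by
\begin{equation}\label{eq:Z}
\begin{aligned}
Z_6&=\{\lambda=0\}\cup\{(5c+22)\lambda=8\}, &\qquad Z_{10}&=\{c=-2\},\\
Z_8&=\{\lambda=-\tfrac1{16}\}\cup\{(-23,-\tfrac8{93})\}, & Z_{12}&=\{(1,\tfrac5{32})\}.
\end{aligned}
\end{equation}
Put $Z_d=\emptyset$ for all other $d$, and $Z=\bigcup_d Z_d$. Our main result, Theorem \ref{thm:main}, is that \emph{$W^4$ generates $\cW(c,\lambda)^{\Z_2}$ at a point $(c,\lambda)\in\C^2$ if and only if}
\[
\lambda\,(16\lambda+1)\,(c+2)\,\big((5c+22)\lambda-8\big)\neq0\qquad\text{and}\qquad (c,\lambda)\neq(1,\tfrac5{32}),
\]
that is, if and only if $(c,\lambda)\notin Z$. Moreover, a new generator is needed in weight $d>4$ precisely on $Z_d$, and it can be taken to be $W^3_{(5-d)}W^3$.

The two curves in $Z_6$ appear in a determinant in \cite{ALII}; the rest of $Z$ does not. The theorem confirms both expectations above. It also shows that there is no smallest localization, and that the orbifold of $\cC^\psi(0,2)$ is never generated in weight $4$. The consequences for $Y$-algebras are given in Section \ref{sec:Y}. The proof has three steps.
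\begin{enumerate}
\item We take a proper subalgebra containing $W^4$, and the first weight $d$ in which it misses something. We show that it has codimension one there, so it is cut out by a functional $\phi$ which behaves like a lowest weight vector.
\item We study the three-point functions of $\phi$ with two copies of $W^3$, in the manner of the null vector computations of fusion rules in \cite{BPZ}. This gives polynomial equations in $c,\lambda,d$, which we solve for all $d$ at once.
\item We show that every solution occurs, using free field, coset and lattice realizations.
\end{enumerate}

\section{Vertex algebras}
We write $a(z)=\sum a_{(n)}z^{-n-1}$. If $a$ has weight $|a|=h$, we put $a_n=a_{(n+h-1)}$. The weight $d$ subspace of $\cV$ is $\cV[d]$. The word \emph{generate} always refers to all products $a_{(n)}b$, $n\in\Z$, and $\langle T\rangle$ is the subalgebra generated by $T$. We use the Borcherds identity
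\begin{equation}\label{eq:borch}
\sum_{j\geq0}(-1)^j\binom rj\Big(a_{(m+r-j)}b_{(n+j)}-(-1)^rb_{(n+r-j)}a_{(m+j)}\Big)=\sum_{j\geq0}\binom mj(a_{(r+j)}b)_{(m+n-j)}.
\end{equation}
If $a$ is quasi-primary of weight $h$, then $[a_n,\partial]=(n+h-1)a_{n-1}$ and $[L_1,a_n]=(h-1-n)a_{n+1}$.

\begin{lemma}\label{lem:closed}
Let $\cV$ be a vertex algebra over $\C[c,\lambda]$ whose weight spaces are free of finite rank, and let $T$ be a set of homogeneous elements. The points of $\C^2$ at which $T$ fails to generate the weight $d$ subspace form the support of $\cV[d]/\langle T\rangle[d]$. In particular, they form a Zariski closed set.
\end{lemma}
\begin{proof}
Words in $T$ specialize to words in $T$. Now apply Nakayama's lemma.
\end{proof}

We also use the following continuity principle. Suppose that two fields in a family of vertex algebras, together with $c$ and $\lambda$, depend holomorphically on a parameter. If the fields are the images of $L$ and $W^3$ under a homomorphism from $\cW(c,\lambda)$ for generic values of the parameter, then this is so for all values. Indeed, each OPE relation is a holomorphic identity in a finite-dimensional space.

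\section{Universal two-parameter $\cW_\infty$-algebra}
From now on $(c,\lambda)$ is an arbitrary point of $\C^2$, and $\cV$ is the specialization of $\cW(c,\lambda)$ at this point. We write $\cV^\pm$ for the eigenspaces of $\theta$, so $\cV^+$ is the orbifold. Put $W=W^3$, $W^2=L$, and
\[
U^d=W_{(5-d)}W\in\cV^+[d].
\]
Thus $U^6=\no{WW}$, and $U^d$ is a multiple of $\no{(\partial^{d-6}W)W}$ for $d\geq6$.

We need the following facts from \cite[\S5 and Appendix]{L}. The field $W$ is primary, $W^{i+1}=W_{(1)}W^i$ for $i\geq3$, and $\cV$ is freely generated by the $W^i$, $i\geq2$. We have
\begin{equation}\label{eq:WW}
\begin{gathered}
W_{(5)}W=\tfrac c3,\qquad W_{(4)}W=0,\qquad W_{(3)}W=2L,\qquad W_{(2)}W=\partial L,\\
W_{(1)}W=P+\tfrac3{10}\partial^2L,\qquad W_{(0)}W=\tfrac12\partial P+\tfrac1{15}\partial^3L,
\end{gathered}
\end{equation}
where $P=W^4-\frac3{10}\partial^2L$ is quasi-primary, $L_2P=\frac{32}5L$, and $L_3P=L_4P=0$. Also,
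\begin{equation}\label{eq:OPE}
\begin{aligned}
W_{(3)}W^4&=(31-16\lambda(c+2))W,\\
W_{(0)}W^4&\equiv\tfrac25\partial W^5+\tfrac{32}5\lambda\no{L\partial W}-\tfrac{48}5\lambda\no{(\partial L)W} \pmod{\partial^3W},\\
W^4_{(5)}W^4&=\tfrac43(125-32\lambda(c+2))L,\\
W^4_{(3)}W^4&\equiv(72-48\lambda(c+3))W^4+128\lambda\no{LL}\pmod{\partial^2L}.
\end{aligned}
\end{equation}
Finally, for $j\geq3$, the coefficient of $W^{j+2}$ in $W^4_{(1)}W^j$, and that of $\partial W^{j+2}$ in $W^4_{(0)}W^j$, are respectively
\begin{equation}\label{eq:ab}
\frac4{j+1}\qquad\text{and}\qquad\frac{12}{(j+1)(j+2)}.
\end{equation}

Give $\partial^kW^i$ degree $i$, and let $F_r$ be the span of the normally ordered monomials of degree at most $r$. The degree of a monomial is at most its weight, and $\theta$ acts on it by the parity of its degree. Hence $W^i_{(n)}W^j\in F_{i+j-2}$ for $n\geq0$. It follows that a nonnegative product of monomials lowers the total degree by at least $2$, and that the normally ordered product is commutative and associative modulo terms of lower degree; compare \cite[\S3]{ALII}.

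From \cite{ALII} we take one fact, established at the start of the proof of Theorem 5.4 there: \emph{$L\in\langle W^4\rangle$ for every $(c,\lambda)$}. Consequently, $\langle W^4\rangle$ contains $\cV^+[k]$ for $k\leq5$.

\begin{thm}[{\cite[Thm.~6.1]{CLII}}]\label{thm:CL}
Let $m\geq1$ or $n\geq3$, and put
\[
\mu_1=n\psi-m-n,\qquad\mu_2=\frac{\mu_1}{\psi-1},\qquad\mu_3=-\frac{\mu_1}{\psi}.
\]
As a one-parameter vertex algebra, $\cC^\psi(n,m)$ is the simple quotient of $\cW(c,\lambda)$ along the curve $c=\prod_i(\mu_i-1)$, $\lambda^{-1}=\prod_i(\mu_i-2)$. The kernel begins in weight $w=(m+1)(m+n+1)$, and the quotient is of type $\cW(2,3,\dots,w-1)$.
\end{thm}

Here the curve is written in the triality parameters of \cite{GG}.

\subsection{A modified weight $4$ field}
Let $\Lambda=\no{LL}-\frac3{10}\partial^2L$, and set
\begin{gather*}
X=P-4\lambda\Lambda,\qquad G=X_{-2}W,\qquad M=L_{-2}W,\\
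\xi=\tfrac{128}5-16\lambda(c+2),\qquad\rho=\xi-\tfrac{192}5\lambda=\tfrac{16}5\big(8-(5c+22)\lambda\big).
\end{gather*}
The field $X$ is quasi-primary and $L_2X=\frac\rho4L$. By \eqref{eq:OPE}, $P_0W=\xi W$. Applying $L_1$ to $P_{-1}W\in\C\partial W$ then gives $P_{-1}W=\frac23\xi\,\partial W$.

\begin{lemma}\label{lem:X}
We have $X_0W=\rho W$, $X_{-1}W=\frac23\rho\,\partial W$, and
\begin{equation}\label{eq:null}
X_{-3}W=\tfrac35\partial G-\tfrac1{12}\rho\,\partial^3W.
\end{equation}
Moreover, with $\kappa=3\rho-\frac{48}5(2+7\lambda)$,
\begin{align}
X_0G&=\tfrac52\kappa G+150\lambda\rho M+10\rho(1+\lambda)\partial^2W,\label{eq:X0G}\\
X_{-1}G&\equiv\tfrac{50}3\lambda\rho\,(4\partial M-L_{-3}W)\pmod{\partial G,\ \partial^3W}.\label{eq:X1G}
\end{align}
\end{lemma}
\begin{proof}
Since $W$ is primary,
\[
\Lambda_0W=\tfrac{48}5W,\quad\Lambda_{-1}W=\tfrac{32}5\partial W,\quad\Lambda_{-2}W=6M+\partial^2W,\quad\Lambda_{-3}W=2\partial M+4L_{-3}W.
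\]
This gives the first two formulas. By \eqref{eq:OPE} and skew-symmetry, modulo $\partial^3W$ we have
\[
P_{-3}W-\tfrac35\partial P_{-2}W\equiv16\lambda L_{-3}W-\tfrac{32}5\lambda\,\partial M\equiv4\lambda\big(\Lambda_{-3}W-\tfrac35\partial\Lambda_{-2}W\big).
\]
So $X_{-3}W-\frac35\partial G$ is a multiple of $\partial^3W$. Applying $L_1$ determines the multiple, and proves \eqref{eq:null}.

Next, \eqref{eq:OPE} and the Virasoro relations give the following, where $\equiv$ is modulo $\partial^2L$:
\begin{align*}
P_{(5)}P&=\tfrac83\xi L,&P_{(3)}P&\equiv(3\xi-\tfrac{96}5-48\lambda)P+128\lambda\Lambda,\\
\Lambda_{(5)}P=P_{(5)}\Lambda&=\tfrac{128}5L,&\Lambda_{(3)}P\equiv P_{(3)}\Lambda&\equiv\tfrac{84}5P+\tfrac{64}5\Lambda,\\
\Lambda_{(5)}\Lambda&=\tfrac45(5c+22)L,&\Lambda_{(3)}\Lambda&\equiv\tfrac25(5c+64)\Lambda.
\end{align*}
Put $\nu=\rho(\frac83-4\lambda)$ and $K=\kappa X+10\lambda\rho\Lambda$. Since $X$ is quasi-primary, we get
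\[
X_{(5)}X=\nu L,\qquad X_{(4)}X=\tfrac12\nu\,\partial L,\qquad X_{(3)}X=K+\tfrac3{20}\nu\,\partial^2L.
\]
Now \eqref{eq:borch}, with $r=3$ and $(m,n)=(1,1),(1,0),(0,0)$, yields
\begin{align*}
2[X_1,X_{-2}]-6[X_0,X_{-1}]&=K_{-1}-\tfrac15\nu L_{-1},\\
[X_1,X_{-3}]-2[X_0,X_{-2}]&=K_{-2},\\
2[X_0,X_{-3}]-6[X_{-1},X_{-2}]&=K_{-3}.
\end{align*}
Apply these to $W$. The first gives $X_1G=\rho(5\rho+10\lambda-\frac{20}3)\partial W$. By \eqref{eq:null},
\[
X_1X_{-3}W=\tfrac{12}5X_0G+\tfrac35\partial X_1G-3\rho^2\partial^2W-2\rho G,
\]
so the second gives \eqref{eq:X0G}. Modulo $\partial G$ and $\partial^3W$, the third reads
\[
\tfrac65\partial X_0G-\tfrac{12}5X_{-1}G\equiv20\lambda\rho(\partial M+2L_{-3}W).
\]
Together with \eqref{eq:X0G}, this gives \eqref{eq:X1G}.
\end{proof}

\section{The structure of $\cW(c,\lambda)^{\Z_2}$}

\subsection{The first missing weight}
Let $\cB$ be a proper subalgebra of $\cV^+$ containing $W^4$. It contains $L$, so it is graded. Let $d\geq6$ be the least weight with $\cB[d]\neq\cV^+[d]$; we call $d$ the \emph{gap} of $\cB$. Let $\phi$ be a functional on $\cV^+[d]$ vanishing on $\cB[d]$, extended by zero to $\cV^-$ and to the other weights. By minimality of $d$,
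\begin{equation}\label{eq:lowest}
\phi\circ a_n=0\qquad\text{for all }a\in\cB\text{ and }n<0.
\end{equation}
For homogeneous $u,v\in\cV^-$, define $\beta(u,v)$ and $f(v)$ by
\[
\phi(u(z)v)=\beta(u,v)\,z^{d-|u|-|v|},\qquad f(v)=\beta(W,v).
\]
In particular, $f(W)=\phi(U^d)$. Since $\phi\circ\partial=0$, with $e=d-|u|-|v|$ we have
\begin{equation}\label{eq:beta}
\beta(v,u)=(-1)^e\beta(u,v),\qquad\beta(\partial u,v)=-\beta(u,\partial v)=e\,\beta(u,v).
\end{equation}
For $a\in\cB$ of weight $h>0$, \eqref{eq:borch} and \eqref{eq:lowest} give
\begin{gather}
\beta(a_{(-1)}u,v)=\sum_{j\geq0}\beta(u,a_{(j)}v),\label{eq:ward1}\\
\beta(u,a_{(j)}v)+\sum_{i=0}^j\binom ji\beta(a_{(i)}u,v)=\begin{cases}0&0\leq j\leq h-2,\\ \phi(a_0\,u(1)v)&j=h-1.\end{cases}\label{eq:ward2}
\end{gather}

The next lemma makes precise a reduction indicated at the end of \cite{ALII}.

\begin{lemma}\label{lem:codim}
The gap $d$ is even, and $\cV^+[d]=\cB[d]\oplus\C U^d$.
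\end{lemma}
\begin{proof}
Suppose that $f(W)=0$. We claim that $\beta(u,v)=0$ for all monomials $u,v\in\cV^-$ of total degree $r\leq d+2$ and total weight at most $d+3$. We use induction on $r$.

First suppose that one of the monomials, say $u$, has at least two factors. Then $u$ has a factor in $\cV^+$, or at least three factors in $\cV^-$. So modulo lower degree, $u=a_{(-1)}u'$ for nonconstant monomials $a\in\cV^+$ and $u'\in\cV^-$. Since $|a|\leq|u|-3\leq d-3$, we have $a\in\cB$. Thus $\beta(u,v)=0$ by \eqref{eq:ward1} and induction.

By \eqref{eq:beta}, it remains to treat $\beta(W^i,W^j)$ for $i\geq j\geq3$ odd with $i+j=r$. If $i=3$, this is $f(W)=0$. If $i\geq5$, then \eqref{eq:ward2} gives
\[
\beta(W^{i-2},W^4_{(2)}W^j)+\beta\big((W^4_{(0)}+2W^4_{(1)}+W^4_{(2)})W^{i-2},W^j\big)=0.
\]
All terms have total degree at most $r$ and total weight at most $r+1$. By parity, the two terms involving $W^4_{(2)}$ have total degree at most $r-2$. By induction and the previous paragraph, only the leading terms \eqref{eq:ab} survive, and we obtain
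\[
\frac{4\,(3(d-r)+2i)}{i(i-1)}\,\beta(W^i,W^j)=0.
\]
Since $3(d-r)+2i\geq4$, the claim follows.

Now $\cV^+[d]$ is spanned by derivatives, by products $u_{(-1)}v$ of nonconstant monomials of the same parity, and, if $d$ is even, by $W^d=W_{(1)}W^{d-1}$. Derivatives and products of elements of $\cV^+$ lie in $\cB$, and $\phi$ kills the other spanning vectors by the claim. So $\phi(U^d)=0$ forces $\phi=0$, which proves the decomposition. Finally, for odd $d$, $U^d$ is a derivative by skew-symmetry and would lie in $\cB$.
\end{proof}

We normalize $\phi$ by $f(W)=1$, and put $N=d-6$. For $a\in\cB$, the operator $a_0$ preserves $\cB[d]$, so $\phi\circ a_0=p(a)\phi$ for a scalar $p(a)$.

Let $a\in\cB$ have even weight $h$, and consider the rational function
\[
R_a(x,z,w)=\phi\big(a(x)W(z)W(w)1\big).
\]
It is translation invariant, homogeneous of degree $N-h$, and symmetric in $z,w$. As a function of $x$, it has poles only at $z$ and $w$, of order at most $h$. By \eqref{eq:lowest}, it is $O(x^{-h})$ at infinity. Therefore
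\[
R_a=(z-w)^{N-h}\sum_{k=h/2}^hp_k\eta^k,\qquad\eta=\frac{(z-w)^2}{(x-z)(x-w)},\qquad p_{h/2}=p(a).
\]
Near $x=0$ we have $R_a(x,1,0)=\sum_{n\geq0}f(a_{-n}W)x^{n-h}$. Comparing the first two coefficients gives
\begin{equation}\label{eq:R}
R_L=(z-w)^{N-2}(3\eta^2+d\eta),\qquad R_P=(z-w)^{N-4}\big(\xi\eta^4+\tfrac23d\xi\eta^3+p(P)\eta^2\big).
\end{equation}
In particular,
\begin{equation}\label{eq:f}
f(L_{-n}W)=3n+3-d\quad(n\geq1),\qquad f(P_{-2}W)=p(P)+(10-2d)\xi.
\end{equation}

\begin{lemma}\label{lem:68}
If $d=6$, then $f(G)=0$ and $\lambda\rho=0$. If $d=8$, then $f(G)=0$, $\rho(16\lambda+1)=0$, and $p(P)=6\xi+32\lambda$.
\end{lemma}
\begin{proof}
Taking $a=X$, $u=v=W$ and $j=1$ in \eqref{eq:ward2} gives $f(X_{-3}W)=2f(G)$. By \eqref{eq:null} and \eqref{eq:beta}, this says
\[
\tfrac15(3d-14)f(G)=\tfrac1{12}\rho\,N(N-1)(N-2).
\]
For $d=6,8$ we thus have $f(G)=0$. Then $\beta(\partial^kW,G)=0$ for all $k$, and $f(\partial G)=f(\partial^3W)=0$. Next take $a=X$, $u=W$, $v=G$ and $j=2,3$ in \eqref{eq:ward2}. We get
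\[
f(X_{-1}G)+\tfrac15(3d-20)\beta(G,G)=0,\qquad f(X_0G)+\tfrac15(3d-15)\beta(G,G)=0,
\]
and hence
\begin{equation}\label{eq:68}
(3d-15)f(X_{-1}G)=(3d-20)f(X_0G).
\end{equation}

For $d=6$, the values of $f$ on $M,\partial M,L_{-3}W,\partial^2W$ are $3,6,6,0$. Lemma \ref{lem:X} gives $f(X_0G)=450\lambda\rho$ and $f(X_{-1}G)=300\lambda\rho$. So \eqref{eq:68} says $\lambda\rho=0$.

For $d=8$, the values are $1,0,4,2$. Now $f(X_0G)=20\rho+170\lambda\rho$ and $f(X_{-1}G)=-\frac{200}3\lambda\rho$, so \eqref{eq:68} says $\rho(16\lambda+1)=0$. Finally, $f(P_{-2}W)=4\lambda f(\Lambda_{-2}W)=32\lambda$, and \eqref{eq:f} gives $p(P)$.
\end{proof}

\subsection{Equations from the quadratic fields}
For larger $d$, we use the fact that $U^6$ and $U^8$ lie in $\cB$. Put
\[
C=N(N-1)c,\qquad Q=\frac{(N+2)\,p(P)}{d},\qquad\Xi=(N+2)(N+4)\xi,
\]
and define
\begin{align*}
E_1&=5(N-3)C+600NQ-80N\Xi+3(11N^3-124N^2+533N-300),\\
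E_2&=5(N+1)C+90(3N+1)Q-40N\Xi+3(23N^3+157N-12),\\
E_3&=(31N^2+75N+56)C+60(4N^2+25N+9)Q-30(N^2+8N-1)\Xi\\
&\qquad-3N(35N^3-84N^2-1067N-1548),\\
E_4&=35(N-2)(N-3)(N-5)C+840N(N-1)(N-2)Q-80N(N+1)(N-2)\Xi\\
&\qquad-6N(67N^4-337N^3-1603N^2+8173N-7260).
\end{align*}

\begin{lemma}\label{lem:E}
If $d\geq8$, then $E_2=0$. If $d\geq10$, then $E_1=E_3=0$. If $d\geq12$, then $E_4=0$. Moreover, if $d=8$, then
\begin{equation}\label{eq:pU}
p(U^6)=\tfrac{32}3c-48\xi+11p(P)+\tfrac{1576}5.
\end{equation}
\end{lemma}
\begin{proof}
Let $r\in\{0,2\}$ with $6+r<d$, so that $U^{6+r}\in\cB$. Define a linear functional on polynomials by $\sigma_r(x^i)=f(U^{6+r}_{(i)}W)$. By \eqref{eq:beta}, equation \eqref{eq:ward2} with $u=v=W$ says that $\sigma_r(x^j-(1-x)^j)$ vanishes for $j\leq r+4$, and equals $p(U^{6+r})$ for $j=r+5$. In terms of $g_s=(1-2x)x^s(1-x)^s$, this gives
\begin{equation}\label{eq:g}
\sigma_r(g_s)=0\quad\text{for }2s+1\leq r+4,\qquad p(U^6)=-\sigma_0(g_2).
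\end{equation}

We now compute $\sigma_r$. By \eqref{eq:borch},
\[
U^{6+r}_{(i)}W=\sum_{k=0}^5w_{ik}\,W_{(i-k-r-1)}W_{(k)}W,\qquad w_{ik}=\binom{k+r}r+\binom{k-i+r}r,
\]
where the second binomial coefficient is omitted if $k<i$. Write
\[
\phi\big(W(1)W(y)\,W_{(k)}W\big)=(1-y)^N\tau_k(t),\qquad t=y^{-1}.
\]
By \eqref{eq:R}, the coefficient of $x^j$ in $R_L(x,1,y)$ is $(1-y)^N\ell_j$, where
\[
\ell_j=3(j+1)(1+t^{j+2})+N(t+t^2+\dots+t^{j+1}).
\]
Expanding $R_P(x,1,y)$ in the same way and using \eqref{eq:WW}, we find
\begin{gather*}
\tau_5=\tfrac c3,\qquad\tau_4=0,\qquad\tau_3=2\ell_0,\qquad\tau_2=\ell_1,\\
\tau_1=\xi(t-1)^4+\tfrac23d\xi\,t(t-1)^2+p(P)t^2+\tfrac35\ell_2,\\
\tau_0=(1+t)\big(2\xi(t-1)^4+d\xi\,t(t-1)^2+p(P)t^2\big)+\tfrac25\ell_3.
\end{gather*}
Let $\Gamma$ be the linear functional with $\Gamma(t^m)=(-1)^m\binom Nm$ for $m\geq0$, and $\Gamma(t^m)=0$ for $m<0$. Extracting coefficients of $y$ gives the closed formula
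\begin{equation}\label{eq:sigma}
\sigma_r(x^i)=\sum_{k=0}^5w_{ik}\,\Gamma(t^{k-i+r}\tau_k).
\end{equation}
For instance, the coefficient of $p(P)$ in $\sigma_0(g_0)$ is $\Gamma(4t^3-4t^2-2t)=-\frac23N(N^2-4)$, and that of $c$ is $\frac13\Gamma(2t^5-4t^4)=-\frac2{15}d\binom N4$. Multiplying out all terms of \eqref{eq:sigma} gives
\begin{align*}
\sigma_0(g_0)&=-\frac{d(d-8)}{900}E_1,&\sigma_0(g_1)&=\frac d{180}E_2,\\
\sigma_2(g_2)&=-\frac d{360}E_3,&\sigma_2(g_0)&=-\frac{d(d-10)}{12600}E_4.
\end{align*}
For $N=2$, it also gives $\sigma_0(g_2)=-\frac{32}3c+48\xi-11p(P)-\frac{1576}5$. Now apply \eqref{eq:g}.
\end{proof}

\begin{thm}\label{thm:gap}
If a proper subalgebra of $\cV^+$ contains $W^4$ and has gap $d$, then $(c,\lambda)\in Z_d$.
\end{thm}
\begin{proof}
For $d=6$, this is Lemma \ref{lem:68}. For $d=8$, substituting $p(P)=6\xi+32\lambda$ gives
\[
E_2=30\big(c-\xi+336\lambda+\tfrac{243}5\big)=30(c+23)(16\lambda+1).
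\]
Since also $\rho(16\lambda+1)=0$, either $\lambda=-\frac1{16}$, or $c=-23$ and $\lambda=-\frac8{93}$.

Let $d\geq10$, so $N\geq4$ is even. Put
\[
F=2E_2-E_1=5(N+5)C-60(N-3)Q+3(35N^3+124N^2-219N+276).
\]
We have the identity
\begin{multline*}
3(N^2+8N-1)E_2-4NE_3-\tfrac12(5N^2-10N-3)F\\
=-\tfrac92(3N+5)(9N^2-1)\big(C-3(N-5)(N+4)\big).
\end{multline*}
Hence $C=3(N-5)(N+4)$. The equations $F=0$ and $E_2=0$ then give
\[
Q=\frac{2(5N^3+18N^2-43N-28)}{5(N-3)},\qquad\Xi=\frac{6(N+4)(13N^2-13N-28)}{5(N-3)}.
\]
If $N=4$, then $c=-2$. If $N\geq6$, we substitute these values into $E_4$ and obtain
\[
0=E_4=\frac{15(N-6)(N+3)(N+4)(N+5)(3N-5)(3N-7)}{N-3}.
\]
So $N=6$, $c=1$ and $\xi=\frac{181}{10}$, that is, $\lambda=\frac5{32}$.
\end{proof}

\subsection{The exceptional parameters}
Let $\cA=\langle W^4\rangle$. For $d\geq6$, let $\cB_d\supseteq\cA$ be the subalgebra generated by all $\cV^+[k]$ with $k<d$.

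\begin{lemma}\label{lem:exist}
If $(c,\lambda)\in Z_d$, then $\cB_d$ is a proper subalgebra of $\cV^+$ with gap $d$. On $Z_{10}\cup Z_{12}$ and at $(-23,-\frac8{93})$, the orbifold of the simple quotient of $\cV$ is not generated by $W^4$ either.
\end{lemma}
\begin{proof}
Suppose that a point lies in exactly one $Z_d$ and that $\cA\neq\cV^+$ there. By Theorem \ref{thm:gap}, $\cA$ has gap $d$, so $\cA=\cB_d$. By Lemma \ref{lem:closed}, it is therefore enough to prove $\cA\neq\cV^+$ at infinitely many points of each of the four curves, and to treat the two remaining points.

\smallskip\noindent\emph{The curve $\rho=0$.} By Theorem \ref{thm:CL} for $(n,m)=(3,0)$, $\cV$ maps onto the Zamolodchikov $\cW_3$-algebra. The image of $W^4$ lies in the Virasoro subalgebra, and the image of $U^6$ does not.

\smallskip\noindent\emph{The line $\lambda=0$.} Let $m\geq2$. As $\psi\to\infty$, the deformable family $\cC^\psi(1,m)$ tends to $\cH(2m)^{GL_m}$, where $\cH(2m)$ is the Heisenberg algebra with dual generators $a^i,b^i$ \cite{CLI}. Also $(c,\lambda)\to(2m,0)$. The weight $3$ primary field of the limit is $\sum_i\no{(\partial a^i)b^i}-\no{a^i\partial b^i}$, and it has nonzero norm. By continuity, there is a homomorphism $\cW(2m,0)\to\cH(2m)$ sending $W$ to a nonzero multiple of this field.

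The image of $W^4=W_{(1)}W$ is quadratic, $GL_m$-invariant, and symmetric under $a^i\leftrightarrow b^i$. So it is $O(2m)$-invariant. The quartic part of the image of $U^6$ is a multiple of the square of a symplectic form on $\C^{2m}$, which is not $O(2m)$-invariant for $m\geq2$. Hence $U^6\notin\cA$.

\smallskip\noindent\emph{The line $\lambda=-\frac1{16}$.} This is the curve for $\cC^\psi(0,2)$. For generic $\psi$, the map $\cV\to\cC^\psi(0,2)$ is bijective in weights at most $8$. Since $V^{-1}(\gsl_2)\subseteq\cS(2)$ commutes with the Heisenberg field, $\cC^\psi(0,2)$ contains
\[
\cD=\mathrm{Com}\big(V^{\psi-3}(\gsl_2),\ V^{\psi-2}(\gsl_2)\otimes V^{-1}(\gsl_2)\big).
\]
For irrational $\psi$, the tensor product is a direct sum of Weyl modules for the diagonal affine algebra. Therefore $\cD$ has the same character as $V^{-1}(\gsl_2)^{SL_2}$.

By Weyl's first fundamental theorem, the associated graded algebra of the latter is generated by inner products and $3\times3$ determinants of the derivatives of the currents. There are $\lfloor k/2\rfloor$ inner products of weight $k$. The determinants begin in weight $6$, and there are $1,1,2$ of them in weights $6,7,8$. Counting monomials, $\cD$ has dimensions $1,1,3$ in weights $2,3,4$, and $\dim\cD[8]\leq16+3=19$. On the other hand, $\cV^+[8]$ has a basis consisting of $16$ monomials in $L,W^4,W^6,W^8$ together with
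\[
\no{(\partial^2W)W},\qquad\no{(\partial W)\partial W},\qquad\no{WW^5},\qquad\no{LWW}.
\]
So $\dim\cV^+[8]=20$.

We have $\cD[2]=\C L$, $\cD[3]=\C\partial L$, and $\cV[4]=\cV^+[4]\oplus\C\partial W$. Since $L_1$ preserves $\cD$ and $L_1\partial W=6W$, it follows that $\cD[4]=\cV^+[4]$. Thus $\cA$ maps into $\cD$, and $\dim\cA[8]\leq19<20$.

\smallskip\noindent\emph{The line $c=-2$.} This is the curve for $\cC^\psi(0,1)$. That algebra does not depend on $\psi$, and is the algebra of $GL_1$-invariants of a pair of symplectic fermions \cite[\S1]{CLII}. By continuity, it is the simple quotient of $\cW(-2,\lambda)$ for every $\lambda$. It is of type $\cW(2,3)$, so the image of $\cA$ is the Virasoro algebra, which is $SL_2$-invariant.

Let $b$ be one of the two fermions. The field $W$ is the zero weight vector of the $3$-dimensional $SL_2$-module generated by $\no{b\partial b}$, so the Weyl group element acts as $\theta$. The zero weight vector of the $5$-dimensional module generated by $\no{b(\partial b)(\partial^2b)(\partial^3b)}$ is therefore $\theta$-invariant. It is not $SL_2$-invariant, so it is not in the image of $\cA$.

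\smallskip\noindent\emph{The point $(1,\frac5{32})$.} This is the point $\psi=6$ on the curve for $\cC^\psi(1,1)$. By \cite{DLY}, the simple parafermion algebra of $\gsl_2$ at level $4$ is generated by its weight $3$ primary field, and is isomorphic to the lattice orbifold $V^+_{\Z\gamma}$ with $(\gamma,\gamma)=6$. By continuity, it is the simple quotient of $\cV$, and $W$ maps to a multiple of $e^\gamma+e^{-\gamma}$. Since $e^{\pm2\gamma}$ have weight $12$, the image of $W^4$ lies in the Heisenberg subalgebra. The image of $U^{12}$ has a nonzero component along $e^{2\gamma}$.

\smallskip\noindent\emph{The point $(-23,-\frac8{93})$.} Here $\cV$ maps onto $\cW^k(\gsl_3)$ with $k+3=\frac83$. Recall that for coprime $p,q\geq3$ and $k+3=p/q$, the maximal ideal of $\cW^k(\gsl_3)$ begins in weight $(p-2)(q-2)$ \cite[\S3]{CLII}. In our case this weight is $6$. At $c=-23$, the Virasoro vacuum module is irreducible, and the Verma module of weight $3$ has no singular vector at levels $1,2,3$. So the null vector of weight $6$ involves $U^6$, and $\cB_8$ maps into the Virasoro subalgebra of the simple quotient.

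The simple quotient is $C_2$-cofinite \cite{A}, and hence so is its orbifold \cite{M}. The Virasoro algebra with $c=-23$ is not $C_2$-cofinite. So $\cB_8$ does not map onto that orbifold, and it has gap $8$ by Theorem \ref{thm:gap}.
\end{proof}

\begin{remark}
The coset $\cD$, and its relation to the line $\lambda=-\frac1{16}$, appear in \cite{CFL}. Theorem 5.5 of the arXiv version of that paper identifies $\cD$ with the whole orbifold. The count above shows that it is a proper subalgebra.
\end{remark}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $(c,\lambda)\in\C^2$, and let $Z_d$ and $Z$ be as in \eqref{eq:Z}.
\begin{enumerate}
\item $\cW(c,\lambda)^{\Z_2}$ is generated by $W^4$ if and only if $(c,\lambda)\notin Z$.
\item In all cases, it is generated by $W^4$ together with the fields $U^d$ for which $(c,\lambda)\in Z_d$. None of these $U^d$ lies in the subalgebra generated by the invariant fields of lower weight.
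\end{enumerate}
\end{thm}
\begin{proof}
Let $\cB$ be generated by the fields in (2). If $\cB$ were proper, with gap $d$, then $(c,\lambda)\in Z_d$ by Theorem \ref{thm:gap}, so $U^d\in\cB$. This contradicts Lemma \ref{lem:codim}. If $(c,\lambda)\in Z_d$, then $U^d\notin\cB_d$ by Lemmas \ref{lem:exist} and \ref{lem:codim}. This proves (2), and (1) follows.
\end{proof}

\begin{cor}
Without any localization, $\cW(c,\lambda)^{\Z_2}$ is generated over $\C[c,\lambda]$ by $W^4$, $U^6$, $U^8$, $U^{10}$ and $U^{12}$. For a multiplicative set $S$, it is generated by $W^4$ over $S^{-1}\C[c,\lambda]$ if and only if some element of $S$ vanishes on $Z$.
\end{cor}
\begin{proof}
The first statement follows from Theorem \ref{thm:main} and Lemma \ref{lem:closed}. For the second, the supports of the finitely generated modules $\cV^+[d]/\cA[d]$ lie in $Z$, and those with $d\leq12$ cover $Z$. Such a module is killed by localization at $S$ exactly when an element of $S$ vanishes on its support.
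\end{proof}

Put $\Delta=\lambda(16\lambda+1)(c+2)((5c+22)\lambda-8)$. It suffices to invert either $(c-1)\Delta$ or $(32\lambda-5)\Delta$, but it does not suffice to invert $\Delta$. So no smallest localization exists.

\section{Orbifolds of $Y$-algebras at special levels}\label{sec:Y}
Let $\psi\neq0,1$ be a number at which $\lambda(\psi)$ is finite; we call such $\psi$ \emph{regular}. By $\cC^\psi(n,m)$ we now mean the fibre of the one-parameter algebra in Theorem \ref{thm:CL}. This is $\cV/J$, where $J$ is the limit of the generic kernels. The ideal $J$ is $\theta$-stable, and vanishes in weights less than $(m+1)(m+n+1)$.

Let $\Psi_{n,m}$ be the set of regular values among
\[
\frac{m+n+r}{n},\qquad\frac{m+n-r}{n-r},\qquad\frac{m+n}{n+r},\qquad\text{for }r\in\{-2,-1,3\},
\]
omitting fractions with zero denominator. Add the value $\frac65$ if $n=5m+4$, the value $6$ if $m=5n-4$, and the value $\frac56$ if $(n,m)=(4,0)$. This set has at most ten elements.

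\begin{cor}\label{cor:Y}
Let $m\geq1$ or $n\geq3$.
\begin{enumerate}
\item If $(n,m)$ is $(3,0)$, $(0,1)$ or $(0,2)$, then $\cC^\psi(n,m)^{\Z_2}$ is not generated by $W^4$ for any regular $\psi$.
\item For all other $(n,m)$, it is generated by $W^4$ for every regular $\psi\notin\Psi_{n,m}$.
\item If in addition $(m+1)(m+n+1)\geq9$, it is not generated by $W^4$ for any $\psi\in\Psi_{n,m}$.
\end{enumerate}
\end{cor}
\begin{proof}
Since $\mu_1\mu_2+\mu_1\mu_3+\mu_2\mu_3=0$, we have
\[
c+2=\prod_i(\mu_i+1),\qquad16+\lambda^{-1}=\prod_i(\mu_i+2),\qquad5c+22-8\lambda^{-1}=-3\prod_i(\mu_i-3).
\]
Also $\lambda\neq0$, and $(c,\lambda)=(1,\frac5{32})$ exactly when $\{\mu_1,\mu_2,\mu_3\}=\{4,\frac45,-\frac23\}$. For $r\in\{-2,-1,3\}$, an equation $\mu_i=r$ holds identically only in the three cases of (1). Otherwise, its solutions are the fractions listed above. Substituting the six orderings of $\{4,\frac45,-\frac23\}$ into $n/\mu_2-m/\mu_1=1$ gives the three added values. So, outside case (1), $(c,\lambda)\in Z$ if and only if $\psi\in\Psi_{n,m}$. Theorem \ref{thm:main} now gives (2).

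If $J$ vanishes in weights at most $8$, then failure at a point of $Z_6\cup Z_8$ passes to $\cV/J$. At points of $Z_{10}\cup Z_{12}$, failure holds even for the simple quotient. This proves (3) and the cases $(0,1)$, $(0,2)$ of (1). The case $(3,0)$ is the $\cW_3$-algebra.
\end{proof}

Statement (1) adds $\cC^\psi(0,2)$ to the exceptions named in the abstract of \cite{ALII}. It is consistent with Corollary 5.5 there, which assumes $n\geq1$.

\subsection{Principal $\cW$-algebras}
Let $n\geq4$ and $\psi=k+n\neq0$. Here $(\mu_1,\mu_2,\mu_3)=(n\psi-n,\,n,\,n\psi^{-1}-n)$, and we may allow $\psi=1$. We assume that $\psi^{\pm1}\neq\frac{n+2}n$, since otherwise $\lambda$ is infinite and $W^3$ cannot be normalized. Then $\cW^k(\gsl_n)=\cV/J$; see \cite{L}, and \cite{ALY} for the generation of $\cW^k(\gsl_n)$ in weights $2$ and $3$ at all noncritical levels.

\begin{thm}\label{thm:sln}
Under these assumptions, $\cW^k(\gsl_n)^{\Z_2}$ fails to be generated by $W^4$ exactly when $\psi$ or $\psi^{-1}$ lies in
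\[
\Big\{\frac{n-2}n,\ \frac{n-1}n,\ \frac{n+3}n\Big\}\quad\text{for }n\geq5,\qquad\qquad\Big\{\frac12,\ \frac34,\ \frac65\Big\}\quad\text{for }n=4.
\]
\end{thm}
\begin{proof}
As above, $(c,\lambda)\in Z$ exactly when $\psi^{\pm1}=\frac{n+r}n$ with $r\in\{-2,-1,3\}$, or when $n=4$ and $\psi^{\pm1}=\frac65$. The last case and the case $r=-1$ follow from Lemma \ref{lem:exist}.

Since $\cW^k(\gsl_n)$ is freely generated of type $\cW(2,\dots,n)$, the ideal $J$ begins in weight $n+1$, with a single vector $\chi=W^{n+1}+\cdots$. We may replace the free generators $W^{n+1+j}$, $j\geq0$, by $W_{-1}^j\chi$. Then $J$ is spanned by the monomials involving these new generators. Write $J^\pm=J\cap\cV^\pm$.

For $n=4$, we have $\lambda=\frac5{4(c+7)}$ and $\rho=\frac{4(7c+114)}{5(c+7)}$. The vector $\chi$ is primary. Using $L_1G=\frac{10}3\rho\,\partial W$ and $L_2G=\frac{35}4\rho W$, we find for generic $c$, and hence for all $c$, that
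\begin{equation}\label{eq:chi}
\chi=G-\tfrac5{21}\rho\,\partial^2W-\tfrac{50}{c+7}\big(M-\tfrac3{14}\partial^2W\big).
\end{equation}

Let $r=3$, so that $\rho=0$. For $n\geq6$ we have $J[6]=0$, so generation fails. For $n=5$ the point is $(-23,-\frac8{93})$, and Lemma \ref{lem:exist} applies. For $n=4$ the point is $(-\frac{114}7,-\frac7{52})$, which lies only in $Z_6$. Let $\phi$ be the functional attached to $\cA$. By \eqref{eq:chi} and Lemma \ref{lem:68}, $\phi(W_{-1}\chi)=f(\chi)=-\frac{150}{c+7}\neq0$. So the subalgebra $\cA+J^+$ contains $\cV^+[6]$, and it equals $\cV^+$ by Theorem \ref{thm:gap}. Thus $W^4$ does generate in this case.

Let $r=-2$, so that $\lambda=-\frac1{16}$ and $c=-3(n-1)(n+2)/(n-2)$. Let $\phi$ be the functional attached to $\cB_8$. It suffices to show that $\phi(J^+[8])=0$, which is clear for $n\geq8$. For $n=6$, the point coincides with the point $r=3$ treated above. For the other cases we use the following identities, which follow from \eqref{eq:WW}:
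\[
U^6_{-2}=W_{-1}^2+[W_0,W_{-2}]+2\sum_{j\geq0}W_{-2-j}W_j,\qquad U^6_0=W_0^2+2\sum_{j\geq1}W_{-j}W_j+\tfrac75L_0+3P_0.
\]

For $n=4,5$, the functional $f$ vanishes on $J^-$ in weights at most $6$. For $n=5$ these spaces are zero. For $n=4$ they are spanned by $\chi$ and $\partial\chi$; here $c=-27$ and $\rho=3$, so \eqref{eq:chi} gives $f(\chi)=-\frac{10}7+\frac52\cdot\frac47=0$. Let $v$ span $J^+[6]$. Then $J^+[8]$ is spanned by $\partial^2v$, $L_{-2}v$ and $W_{-1}^2v$, together with $W_{-3}\chi$ if $n=4$. By \eqref{eq:lowest}, $\phi$ kills $\partial^2v$, $L_{-2}v$, $U^6_{-2}v$ and $[W_0,W_{-2}]v$. It also kills $W_{-3}\chi$ and $W_{-2-j}W_jv$ for $j\geq0$, by the vanishing of $f$. So the first identity gives $\phi(W_{-1}^2v)=0$.

For $n=7$, we have $J[8]=\C\chi$ with $\chi\in\cV^+$, so $W_j\chi=0$ for $j\geq0$. The second identity, \eqref{eq:pU}, and $p(P)=6\xi-2$ give
\[
0=\big(p(U^6)-\tfrac{56}5-3p(P)\big)\phi(\chi)=\tfrac{32}3(c+27)\phi(\chi).
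\]
Since $c=-\frac{162}5$, we conclude that $\phi(\chi)=0$.
\end{proof}

\begin{cor}
Let $n\geq4$ and $k+n=p/q$, where $p,q\geq n$ are coprime and $\{p,q\}\neq\{n,n+2\}$. The orbifold of the simple algebra $\cW_k(\gsl_n)$ fails to be generated by $W^4$ exactly when $n\geq5$ and $\{p,q\}=\{n,n+3\}$, or $n=4$ and $\{p,q\}=\{5,6\}$.
\end{cor}
\begin{proof}
These are the only levels in Theorem \ref{thm:sln} with $p,q\geq n$. For $n=4,5$, failure for the simple quotient is part of Lemma \ref{lem:exist}, and $n=6$ is excluded by coprimality. For $n\geq7$ we have $\rho=0$, and $\cW_k(\gsl_n)$ is the simple quotient of $\cW^\ell(\gsl_3)$ with $\ell+3=\frac{n+3}3$. The maximal ideal of the latter begins in weight $n+1>6$, so $U^6$ does not lie in the image of $\cA$.
\end{proof}

Corollary \ref{cor:Y} and Theorem \ref{thm:sln} give the exact set of exceptional regular levels for every $(n,m)$ other than $(1,1)$ and $(2,1)$. For these two algebras we have shown only that it is contained in $\Psi_{n,m}$. We have also not decided at which points of the lines $\lambda=0$ and $\lambda=-\frac1{16}$ the extra generator becomes unnecessary in the simple quotient. The problem of finding minimal \emph{strong} generating sets, raised in \cite{ALII}, is not addressed here.

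\end{document}
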